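\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Formality, Zariski neighbourhoods, and function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study when a smooth projective complex variety has a basis of Zariski open subsets that are formal in the sense of rational homotopy theory. In dimension three, this happens if and only if the first Betti number vanishes. In dimension four and higher, it never happens: we exhibit a hypersurface in~$\C^4$ such that no smooth variety that dominates its complement is formal. For surfaces the answer is not topological, and we determine it in several cases, which include all surfaces that are not of general type.
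\end{abstract}

\maketitle

\section{Introduction}

A space is \textit{formal} if its cohomology algebra, with zero differential, is a rational model for it; the weaker property of~$r$-formality asks for this only up to degree~$r$. Two classical theorems provide formal smooth complex varieties. Smooth projective varieties are formal by Deligne, Griffiths, Morgan and Sullivan~\cite{dgms}, and complements of hyperplane arrangements are formal by Brieskorn~\cite{brieskorn}. Dupont~\cite{dupont} explained both results, together with the formality of complements of toric arrangements, by the purity of the cohomology: it suffices that each~$H^k$ be pure of weight~$k$, or that each~$H^k$ be pure of weight~$2k$.

Formality thus holds before any divisor is removed from a projective variety, may be lost when some are removed, and holds again in certain very open situations. This raises the question of whether it can always be restored by removing more divisors. Let us say that a smooth variety is \textit{locally formal} if its formal Zariski open subsets form a basis of the Zariski topology. There are reasons to hope for this property. Aspherical open subsets form a basis by a theorem of Artin~\cite{sga4}. With finite coefficients, the cohomology of the generic point is generated by the classes of units~\cite{voevodsky}, just like that of the complement of a hyperplane arrangement. Finally, complements of plane curves are formal by Cogolludo-Agust\'{\i}n and Matei~\cite{cogolludomatei} and M\u{a}cinic~\cite{macinic}, so that~$\PP^2$ is locally formal.

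All smooth curves are formal. Our main theorem settles the question in every dimension greater than two.

\begin{thm}[see Theorems~\ref{thmregular}, \ref{thmfour} and~\ref{thmirregular}]\label{thmmainintro}
Let~$X$ be a smooth projective variety of dimension~$n\geq 3$. Then~$X$ is locally formal if and only if~$n=3$ and~$b_1(X)=0$. More precisely:
\begin{enumerate}
\item if~$b_1(X)=0$, then~$X$ has a basis of~$2$-formal affine open subsets, and these are formal if~$n=3$;
\item if~$b_1(X)\neq 0$, then no sufficiently small open subset of~$X$ is~$2$-formal;
\item if~$n\geq 4$, then no sufficiently small open subset of~$X$ is~$3$-formal.
\end{enumerate}
\end{thm}

Here ``sufficiently small'' means contained in a suitable fixed open subset. From dimension four on, non-formality is therefore a property of all small enough open subsets of all varieties, including projective space. A single example is responsible for this.

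\begin{thm}[see Theorem~\ref{thmfour}]\label{thmfourintro}
Let~$U_0\subset\C^4$ be the complement of the hypersurface
$$x_2\,(x_1-x_2)\,(y_1^2-x_1^3-x_1-1)\,(y_2^2-x_2^3-x_2-1)=0.$$
A smooth variety that admits a dominant morphism to~$U_0$ is not~$3$-formal.
\end{thm}

In particular, \'etale neighbourhoods do no better than Zariski neighbourhoods. The proof also shows that the de Rham algebra~$\Omega^\bullet_{K/\C}$ is not formal for any function field~$K$ of transcendence degree at least four.

Many individual non-formal smooth varieties are known, for instance configuration spaces of at least three points on an elliptic curve~\cite{bezrukavnikov,dps}. The new difficulty is that the indeterminacy of a Massey product grows without bound as the variety is shrunk, so that a topological computation on one open subset says nothing about smaller ones. We overcome this by showing that if a certain Massey product vanishes on some open subset, however small, then a certain line bundle is torsion. Theorem~\ref{thmfourintro} is deduced in this way from the fact that the point~$(0,1)$ has infinite order on the elliptic curve~$y^2=x^3+x+1$.

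With finite coefficients, the formality of the cochain algebra of a field was asked about by Hopkins and Wickelgren~\cite{hopkinswickelgren}. Counterexamples were given by Positselski~\cite{positselski} and, for fields containing~$\C$, by Merkurjev and Scavia~\cite{merkurjevscavia}. These results do not bear on rational homotopy types. Our obstruction is of a different nature, since it comes from a divisible group.\\

Surfaces behave differently: their local formality depends on their divisor classes.

\begin{thm}[see Theorem~\ref{thmsurfaces}]\label{thmsurfacesintro}
Let~$X$ be a smooth projective surface. Let~$R$ be the kernel of the cup-product~$\Lambda^2H^1(X)\rightarrow H^2(X)$, and let~$N\subset\Lambda^2H^1(X)/R$ be the space of algebraic classes in its image.
\begin{enumerate}
\item If the image of the Albanese map has dimension at most~$1$, then~$X$ is locally formal.
\item If there is a surjective morphism from~$X$ to a product of two smooth projective curves that induces an isomorphism on~$H^1$, then~$X$ is locally formal if and only if the two Jacobians have no common isogeny factor.
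\item If the Albanese variety is simple and the image of the Albanese map has dimension~$2$, then~$X$ is locally formal if and only if the exterior product
$$H^1(X)\otimes N\longrightarrow \Lambda^3H^1(X)/(H^1(X)\wedge R)$$
is injective.
\end{enumerate}
\end{thm}

Every surface that is not of general type belongs to one of these cases. For example, a simple abelian surface is locally formal if and only if its Picard number is~$1$. For the surfaces of general type not covered by Theorem~\ref{thmsurfacesintro}, we prove a necessary and sufficient condition for a given small affine open subset to be formal (Proposition~\ref{propcriterion}), but we do not have a closed criterion for local formality.\\

Varieties are complex and irreducible, and open subsets are Zariski open and non-empty. We abbreviate ``commutative differential graded algebra'' to ``cdga''. Homology and cohomology have rational coefficients, except in Section~\ref{secmassey}, where they have real coefficients. We write~$\NS(X)\subset H^2(X)$ for the span of the classes of divisors on a smooth projective variety~$X$.

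\section{Local formality of regular varieties}

\subsection{Partial formality}

We use the definitions of~\cite{dupont}. An~$r$-quasi-isomorphism is a morphism of cdga's that is bijective on~$H^k$ for~$k\leq r$ and injective on~$H^{r+1}$. A space is~$r$-formal if a chain of such morphisms, pointing in either direction, joins its algebra of polynomial forms to a cdga with zero differential. We will need the following result of M\u{a}cinic~\cite{macinic}: a connected~$r$-formal space whose cohomology vanishes in degrees~$\geq r+2$ is formal. In particular,
\begin{equation}\label{eqmacinic}
\textit{an~$(n-1)$-formal smooth affine variety of dimension~$n$ is formal.}
\end{equation}

\subsection{The Deligne-Morgan model}

Let~$U=X-D$, where~$X$ is smooth and projective and~$D=\bigcup_iD_i$ is a simple normal crossing divisor. Put~$D_I=\bigcap_{i\in I}D_i$ and
$$M^k_q=\bigoplus_{|I|=q-k}H^{2k-q}(D_I)(k-q).$$
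This is a polarizable Hodge structure of weight~$q$, and it vanishes unless~$k\leq q\leq 2k$. Restriction and cup-product define a product~$M^k_q\otimes M^{k'}_{q'}\rightarrow M^{k+k'}_{q+q'}$, and the Gysin morphisms define a differential~$M^k_q\rightarrow M^{k+1}_q$. Both are morphisms of Hodge structures; the signs can be found in~\cite[2.3]{dupont}. By Deligne~\cite{deligne} and Morgan~\cite{morgan}, the cdga~$M^\bullet=\bigoplus_qM^\bullet_q$ is a rational model for~$U$.

We call the pair~$(X,D)$ \textit{full} if the classes of the~$D_i$ span~$\NS(X)$, and we call a variety \textit{small} if it is of the form~$X-D$ for a full pair. Suppose that an open subset of a smooth projective variety avoids a family of hypersurfaces whose classes span~$\NS$. Then it is small, by resolution of singularities, because a blow-up enlarges~$\NS$ only by the exceptional classes. One may take for this family general very ample divisors that miss a given point. Hence small affine open subsets form a basis, and all sufficiently small open subsets are small.

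\subsection{Varieties with vanishing first Betti number}

The next proof adapts the argument of~\cite{dupont} for cohomology of maximal weight. The group~$H^2$ is no longer pure, and what replaces purity is the absence of Hodge classes in its part of weight~$2$.

\begin{thm}\label{thmregular}
Let~$(X,D)$ be a full pair with~$b_1(X)=0$. Then~$X-D$ is~$2$-formal. Consequently, a smooth projective threefold with vanishing first Betti number is locally formal.
\end{thm}

\begin{proof}
Let~$Z^k_q\subset M^k_q$ denote the cocycles. By assumption,~$M^1=M^1_2$ and~$dM^1=\NS(X)\subset M^2_2=H^2(X)$. By semisimplicity and the Lefschetz theorem on~$(1,1)$-classes, we have a decomposition of Hodge structures~$H^2(X)=\NS(X)\oplus H^2_{\mathrm{tr}}$, where~$H^2_{\mathrm{tr}}$ contains no non-zero Hodge class. Put
$$B^1=Z^1_2,\qquad B^2=H^2_{\mathrm{tr}}\oplus Z^2_3\oplus Z^2_4.$$
These spaces consist of cocycles, map bijectively to~$H^1(M^\bullet)$ and~$H^2(M^\bullet)$, and satisfy~$B^1\cdot B^1\subset B^2$. They generate a subalgebra~$B^\bullet\subset M^\bullet$ with zero differential, with
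$$B^3=(B^1\cdot H^2_{\mathrm{tr}})\oplus (B^1\cdot Z^2_3)\oplus (B^1\cdot Z^2_4).$$
The three summands have weights~$4$,~$5$ and~$6$. Since~$M^2$ has weights at most~$4$, a coboundary in~$B^3$ lies in~$(B^1\cdot H^2_{\mathrm{tr}})\cap dM^2_4$. The first of these two spaces is a quotient of a sum of copies of~$H^2_{\mathrm{tr}}(-1)$, and so has no non-zero Hodge class. The second is a quotient of a sum of copies of~$\Q(-2)$. Their intersection is therefore zero, and~$B^\bullet\hookrightarrow M^\bullet$ is a~$2$-quasi-isomorphism.

The last assertion follows from~\eqref{eqmacinic} and the birational invariance of~$b_1$.
\end{proof}

\section{Massey products at the generic point}\label{secmassey}

In this section we use smooth real differential forms, and often denote a closed form and its class by the same letter. For an invertible function~$f$, we write~$\{f\}$ for the form~$\frac{1}{2\pi}d\arg f$.

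\subsection{Persistent triples}

A \textit{triple}~$(a,b,u)$ on a manifold~$Y$ consists of classes
$$a_1,\ldots,a_m\in H^k(Y),\qquad b_1,\ldots,b_m\in H^l(Y),\qquad u\in H^1(Y),$$
with~$k,l\geq 1$. Its (matric) Massey product~\cite{may} is \textit{defined} if~$\sum_ia_ib_i=0$ and~$b_iu=0$ for all~$i$. In that case we choose forms~$\xi$ and~$\eta_i$ with~$d\xi=\sum_ia_i\wedge b_i$ and~$d\eta_i=b_i\wedge u$, and we put
\begin{equation}\label{eqmassey}
\langle a,b,u\rangle=\Big[\xi\wedge u-(-1)^k\sum_ia_i\wedge\eta_i\Big]\in\frac{H^{k+l}(Y)}{H^{k+l-1}(Y)\,u+\sum_ia_i\,H^l(Y)}.
\end{equation}
This element does not depend on the choices and is compatible with pull-backs. The denominator is called the indeterminacy.

The same definition makes sense in any cdga. If~$k+l\leq r+1$, an~$r$-quasi-isomorphism identifies the triples on its two sides, as well as their indeterminacies. Being injective on cohomology up to degree~$r+1$, it preserves and reflects both the property of being defined and that of being zero. Hence
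\begin{equation}\label{eqobstruction}
\textit{if~$\langle a,b,u\rangle$ is defined and non-zero, then~$Y$ is not~$(k+l-1)$-formal.}
\end{equation}

We call a triple on a smooth variety \textit{persistent} if there is no open subset on which its Massey product is defined and equal to zero. This property is unaffected by restriction to an open subset. We will treat persistence and definedness separately.

\subsection{Dominant morphisms and residues}

Our first lemma is a transfer argument, of the kind used by Taylor~\cite{taylor} for maps of non-zero degree; see also~\cite{msz}.

\begin{lem}\label{lemdominant}
The pull-back of a persistent triple by a dominant morphism~$Y'\rightarrow Y$ of smooth varieties is persistent.
\end{lem}

\begin{proof}
Suppose that the product of the pull-back of~$(a,b,u)$ is defined and zero on an open subset~$U'\subset Y'$. Spreading out a closed point of the generic fibre of~$U'\rightarrow Y$, we find a locally closed subvariety~$W\subset U'$ and an open subset~$U\subset Y$ such that~$\psi:W\rightarrow U$ is a finite covering. The product is defined and zero on~$W$. Since~$\psi^*$ is injective, it is defined on~$U$; let~$c\in H^{k+l}(U)$ represent it. Then~$\psi^*c=w\,\psi^*u+\sum_i(\psi^*a_i)h_i$ for some classes~$w,h_i$ on~$W$. The projection formula gives~$\deg(\psi)\,c=(\psi_*w)u+\sum_ia_i\,\psi_*h_i$, so that the product is zero on~$U$.
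\end{proof}

\begin{lem}\label{lemresidue}
Let~$F$ be a regular function on a smooth variety~$Y$, whose divisor is a smooth irreducible hypersurface~$Z$ with multiplicity one. Let~$u\in H^1(Y)$. A triple~$(a,b,u)$ on~$Y-Z$ is persistent in each of the following situations:
\begin{enumerate}
\item the~$a_i$ are classes on~$Y$, we have~$\{F\}b_i=0$ for all~$i$, and~$(a|_Z,\Res_Z b,u|_Z)$ is a persistent triple;
\item the~$b_i$ are classes on~$Y$, we have~$\{F\}a_i=0$ for all~$i$, and~$(\Res_Z a,b|_Z,u|_Z)$ is a persistent triple.
\end{enumerate}
\end{lem}

\begin{proof}
Let~$(a',b',u')$ denote the triple on~$Z$. Suppose that~$\langle a,b,u\rangle$ is defined and zero on an open subset~$U\subset Y-Z$. The closure of~$(Y-Z)-U$ does not contain~$Z$, and after removing it from~$Y$ we may assume that~$U=Y-Z$. The normal bundle of~$Z$ is trivial, so the boundary of a tubular neighbourhood gives a map~$\tau:S^1\times Z\rightarrow U$, homotopic in~$Y$ to the projection onto~$Z$. The closed form~$t=\tau^*\{F\}$ has period~$1$ on~$S^1$. Hence
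$$H^\bullet(S^1\times Z)=H^\bullet(Z)\oplus t\,H^\bullet(Z),$$
and the residue of a class~$c$ on~$U$ is the coefficient of~$t$ in~$\tau^*c$. If~$\{F\}c=0$, then~$t\,\tau^*c=0$, which means that~$\tau^*c=t\,\Res_Zc$.

The pull-back of~$(a,b,u)$ by~$\tau$ is thus~$(a',tb',u')$ in case (1), and~$(ta',b',u')$ in case (2). Its product is defined, and therefore so is~$\langle a',b',u'\rangle$. Choose forms~$\xi',\eta'_i$ for the latter, and let~$c'$ be the resulting class. On~$S^1\times Z$ we may use the forms~$(-1)^{k+1}t\wedge\xi'$ and~$-t\wedge\eta_i'$ in case (1), and the forms~$-t\wedge\xi'$ and~$\eta'_i$ in case (2). Formula~\eqref{eqmassey} then gives the class~$\pm tc'$, which must lie in the indeterminacy. Taking coefficients of~$t$, we see that~$c'$ lies in the indeterminacy of~$\langle a',b',u'\rangle$. This contradicts the persistence of~$(a',b',u')$.
\end{proof}

\subsection{An obstruction in the Picard group}

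All our persistent triples come from the following proposition.

\begin{prop}\label{proppicard}
Let~$g:S\rightarrow C$ be a surjective morphism from a smooth projective variety of dimension at least~$2$ to a smooth projective curve. Let~$P,Q\in C$ be regular values of~$g$, with fibres~$S_P$ and~$S_Q$, and let~$f$ be a non-zero rational function on~$C$ that vanishes at~$P$ and~$Q$. Let~$L$ be a line bundle on~$S$ such that:
\begin{enumerate}
\item $c_1(L)=\sum_i\alpha_i\,g^*\beta_i$, with~$\alpha_i\in H^1(S)$ and~$\beta_i\in H^1(C)$;
\item $L|_{S_P}$ is trivial, and~$L|_{S_Q}$ is not torsion.
\end{enumerate}
Then the triple~$(\alpha,g^*\beta,g^*\{f\})$, on the open subset where~$f\circ g$ is invertible, is persistent.
\end{prop}

\begin{proof}
We omit~$g^*$ from the notation and put~$u=\{f\}$. Suppose that the product is defined and zero on an open subset~$U$. Let~$\sigma$ be a non-zero rational section of~$L$, with divisor~$D_\sigma$. Shrinking~$U$, we may assume that~$S-U$ is a hypersurface that contains the support of~$D_\sigma$.

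\emph{Step 1: choice of forms.} We represent the~$\alpha_i$ by closed forms on~$S$, and the~$\beta_i$ by closed forms on~$C$ that vanish near~$P$ and~$Q$. There is a unitary connection on~$L$ whose Chern form is exactly~$\sum_i\alpha_i\wedge\beta_i$. Let~$\xi$ be~$\frac{\sqrt{-1}}{2\pi}$ times its connection form in the frame~$\sigma/|\sigma|$. Then~$d\xi=\sum_i\alpha_i\wedge\beta_i$ on~$U$. Moreover, if~$h$ is a local equation of~$D_\sigma$, the form~$\xi+\{h\}$ extends smoothly across~$D_\sigma$.

The curve on which~$f$ is invertible is affine, so it carries forms~$\eta_i$ with~$d\eta_i=\beta_i\wedge u$. Note that~$\xi$ and the~$\eta_i$ are closed near~$S_P$ and~$S_Q$. Our assumption says that there are closed~$1$-forms~$w$ and~$\theta_i$ on~$U$ such that
\begin{equation}\label{eqexact}
(\xi-w)\wedge u+\sum_i\alpha_i\wedge(\eta_i-\theta_i)
\end{equation}
is exact on~$U$. Let~$D_w$ be the real divisor, supported on~$S-U$, whose coefficients are the residues of~$w$. By the Gysin sequence, its class in~$H^2(S)$ is zero. It therefore defines an element~$\lambda\in\Pic^0(S)\otimes_\Z\R$.

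\emph{Step 2: integration over small tori.} Let~$\Delta$ be the union of the components of~$S-U$ that are not contained in~$S_P$, and let~$E$ be the part of~$D_\sigma+D_w$ that is supported on~$\Delta$. We claim that~$E|_{S_P}$ is the zero divisor.

Let~$G$ be an irreducible component of~$\Delta\cap S_P$, and~$z$ a general point of~$G$. Since~$g$ is a submersion at~$z$, there is a small holomorphic bidisc~$\{|s|\leq\varepsilon,\,|v|\leq\delta\}$ in~$S$, centred at~$z$, with the following properties: $s$ is the pull-back of a coordinate of~$C$ centred at~$P$; the disc~$\{s=0\}$ is transverse to~$G$ inside~$S_P$ and meets~$\Delta$ only at~$z$. Taking~$\varepsilon$ small enough, we may assume that~$\Delta$ does not meet~$\{|v|=\delta\}$ and that the~$\beta_i$ vanish on the bidisc.

The torus~$\{|s|=\varepsilon,\,|v|=\delta\}$ is contained in~$U$, so the integral of~\eqref{eqexact} over it is zero. On this torus~$\alpha_i$ is exact and~$\eta_i-\theta_i$ is closed, so only the first term of~\eqref{eqexact} contributes. The form~$\xi-w$ is closed there. The form~$u$ has period~$\mathrm{ord}_P(f)\neq 0$ in the~$s$ direction and period zero in the~$v$ direction. It follows that for~$|s_0|=\varepsilon$,
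$$\int_{s=s_0,\;|v|=\delta}(\xi-w)=0.$$
The domain of integration bounds the disc~$\{s=s_0\}$. By the local form of~$\xi$ and the definition of~$D_w$, the integral is minus the intersection number of that disc with~$D_\sigma+D_w$, or equivalently with~$E$. This number does not change when~$s_0$ moves to~$0$, where it becomes the coefficient of~$G$ in~$E|_{S_P}$. The claim follows.

\emph{Step 3: conclusion.} Each component of the smooth fibre~$S_P$ defines a line bundle that is trivial on~$S_P$. Step 2 thus gives
$$[L]|_{S_P}+\lambda|_{S_P}=0\quad\textnormal{in }\Pic(S_P)\otimes_\Z\R,$$
and the same holds for~$Q$. Since~$L|_{S_P}$ is trivial, we get~$\lambda|_{S_P}=0$.

The fibres~$S_P$ and~$S_Q$ are isotopic in~$S$, and~$\Pic^0=H^1(-,\R)/H^1(-,\Z)$. Hence the restriction maps from~$\Pic^0(S)$ to~$\Pic(S_P)$ and to~$\Pic(S_Q)$ have the same kernel. This remains true after tensoring with the flat~$\Z$-module~$\R$, so that~$\lambda|_{S_Q}=0$. Thus~$L|_{S_Q}$ is zero in~$\Pic(S_Q)\otimes_\Z\R$, i.e. it is torsion. This is a contradiction.
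\end{proof}

\subsection{From curves to the plane}\label{parplane}

We now explain how to make the products defined. Let~$F\in\C[x,y]$ be irreducible and monic of positive degree in~$y$. Let~$I\subset\C$ be an open subset such that the curve~$\Gamma=\{F=0\}\cap(I\times\C)$ is smooth, and put
$$\Pi=(I\times\C)-\Gamma.$$
Since~$I\times\C$ has no cohomology in degrees~$2$ and~$3$, the residue~$H^2(\Pi)\rightarrow H^1(\Gamma)$ is an isomorphism. We denote its inverse by~$\beta\mapsto\widehat{\beta}$. For every non-zero polynomial~$f$ we have
\begin{equation}\label{eqaffine}
\{f\}\,\widehat{\beta}=0\quad\textnormal{on }\Pi\cap\{f\neq 0\},
\end{equation}
because an affine surface has no cohomology in degree~$3$.

The next lemma is a topological form of the familiar fact that a cohomology class of a field~$K(y)$ is determined by its residues and one specialization.

\begin{lem}\label{lemlift}
Let~$Y$ be a smooth variety,~$a_i\in H^k(Y)$ and~$\beta_i\in H^1(\Gamma)$. Let~$W\subset Y\times I$ be an open subset, with preimages~$W_\Gamma\subset Y\times\Gamma$ and~$W_\Pi\subset Y\times\Pi$. If~$\sum_ia_i\times\beta_i$ vanishes on~$W_\Gamma$, then~$\sum_ia_i\times\widehat{\beta}_i$ vanishes on~$W_\Pi$.
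\end{lem}

\begin{proof}
We have~$W_\Pi=(W\times\C)-W_\Gamma$, and the residue of~$\sum_ia_i\times\widehat{\beta}_i$ along~$W_\Gamma$ is zero. By the Gysin sequence, this class is the pull-back of a class~$c$ on~$W$. As~$F$ is monic, there is a continuous function~$\rho:I\rightarrow\R$ whose value at~$x$ exceeds the moduli of the roots of~$F(x,\cdot)$. It defines a continuous section of~$\Pi\rightarrow I$, and hence of~$W_\Pi\rightarrow W$. The classes~$\widehat{\beta}_i$ pull back to~$H^2(I)=0$ along the first section. Pulling back along the second, we obtain~$c=0$.
\end{proof}

\subsection{Application to varieties of dimension at least four}

\begin{thm}\label{thmfour}
Let~$F(x,y)=y^2-x^3-x-1$ and
$$U_0=\{(x_1,y_1,x_2,y_2)\in\C^4\;:\;x_2\,(x_1-x_2)\,F(x_1,y_1)\,F(x_2,y_2)\neq 0\}.$$
Then:
\begin{enumerate}
\item no smooth variety with a dominant morphism to~$U_0$ is~$3$-formal;
\item no sufficiently small open subset of a smooth variety of dimension at least~$4$ is~$3$-formal.
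\end{enumerate}
\end{thm}

\begin{proof}
We use the notation of \S\ref{parplane} with~$I=\C$. Let~$C=\Gamma\cup\{o\}$ be the elliptic curve defined by~$F$. The function~$x$ vanishes at~$P=(0,1)$ and at~$Q=(0,-1)=-P$. The point~$2P=(1/4,-9/8)$ is not integral, so it has infinite order by the Nagell-Lutz theorem. Let~$\Delta_C\subset C\times C$ be the diagonal, and put
$$L=\mathcal{O}(\Delta_C-P\times C-C\times o).$$
This line bundle has degree zero on the fibres of both projections, so that~$c_1(L)=\sum_i\alpha_i\times\beta_i$ with~$\alpha_i,\beta_i\in H^1(C)$. We consider the triple~$(\widehat{\alpha},\widehat{\beta},\{x_2\})$ on~$U_0\subset\Pi\times\Pi$, where the~$\widehat{\alpha}_i$ come from the first factor and the~$\widehat{\beta}_i$ from the second.

\emph{Its product is defined on~$U_0$.} We have~$\widehat{\beta}_i\{x_2\}=0$ by~\eqref{eqaffine}. The class~$\sum_i\alpha_i\times\beta_i$ is also that of the divisor~$\Delta_C-o\times C-C\times o$, so it vanishes on~$(\Gamma\times\Gamma)\cap\{x_1\neq x_2\}$. By Lemma~\ref{lemlift}, applied to the second factor,~$\sum_i\alpha_i\times\widehat{\beta}_i$ vanishes on~$(\Gamma\times\Pi)\cap\{x_1\neq x_2\}$. By the same lemma, applied to the first factor,~$\sum_i\widehat{\alpha}_i\times\widehat{\beta}_i$ vanishes on~$(\Pi\times\Pi)\cap\{x_1\neq x_2\}$.

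\emph{It is persistent.} The restriction of~$L$ to~$C\times P$ is trivial. Its restriction to~$C\times Q$ is~$\mathcal{O}_C(Q-P)$, which is not torsion. By Proposition~\ref{proppicard}, applied to the second projection, the triple~$(\alpha,\beta,\{x_2\})$ is persistent on~$(\Gamma\times\Gamma)\cap\{x_2\neq 0\}$. We now apply Lemma~\ref{lemresidue} twice, its vanishing hypotheses being given by~\eqref{eqaffine}. Part (1), with the function~$F(x_2,y_2)$, shows that~$(\alpha,\widehat{\beta},\{x_2\})$ is persistent on~$(\Gamma\times\Pi)\cap\{x_2\neq0\}$. Part (2), with the function~$F(x_1,y_1)$, shows that~$(\widehat{\alpha},\widehat{\beta},\{x_2\})$ is persistent on~$(\Pi\times\Pi)\cap\{x_2\neq0\}$.

By Lemma~\ref{lemdominant}, a smooth variety that dominates~$U_0$ carries a defined and non-zero Massey product with~$k=l=2$. Thus (1) follows from~\eqref{eqobstruction}. On a variety of dimension at least~$4$, four algebraically independent rational functions define a dominant morphism from an open subset to~$U_0$, and this gives (2).
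\end{proof}

\subsection{Application to irregular varieties}

\begin{thm}\label{thmirregular}
Let~$X$ be a smooth projective variety of dimension at least~$3$ with~$b_1(X)\neq 0$. There is an open subset~$U_1\subset X$ such that no smooth variety with a dominant morphism to~$U_1$ is~$2$-formal.
\end{thm}

\begin{proof}
The statement is birational. After blowing up the base locus of a general net of hyperplane sections, we have a morphism~$\pi:X\rightarrow\PP^2$. It is smooth over some open subset~$\Omega\subset\C^2$. By the Lefschetz hyperplane theorem, the fibres over~$\Omega$ are connected, and the restriction map from~$\Pic^0(X)$ to the Picard group of such a fibre has finite kernel.

Since~$\Pic^0(X)\neq 0$, there is a smooth projective curve~$C$ with a non-constant morphism~$\varphi:C\rightarrow\Pic^0(X)$. Let~$\mathcal{L}$ be the pull-back to~$X\times C$ of the normalized Poincar\'e bundle. Then~$c_1(\mathcal{L})=\sum_i\alpha_i\times\beta_i$, with~$\alpha_i\in H^1(X)$ and~$\beta_i\in H^1(C)$. By the primitive element theorem, some open subset of~$C$ is a plane curve~$\Gamma$ as in \S\ref{parplane}.

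The class~$c_1(\mathcal{L})$ vanishes on an open subset of~$X\times\Gamma$. As~$X\times\Gamma\rightarrow X\times I$ is finite, this open subset contains one of the form~$W_\Gamma$. By Lemma~\ref{lemlift},~$\sum_i\alpha_i\times\widehat{\beta}_i$ vanishes on~$W_\Pi$, which is open in~$X\times\C^2$. Composing~$\pi$ with a general translation of~$\C^2$, we may assume that the graph of~$\pi$ meets~$W_\Pi$ and that~$\Omega$ meets~$\Gamma$. Then~$\sum_i\alpha_i\,\pi^*\widehat{\beta}_i$ vanishes on an open subset of~$X$.

The set~$\varphi(\Gamma\cap\Omega)$ is uncountable, so there are~$P,Q\in\Gamma\cap\Omega$ such that~$\varphi(Q)-\varphi(P)$ is not torsion. Put~$f=(x-x(P))(x-x(Q))$, and consider the triple~$(\alpha,\pi^*\widehat{\beta},\pi^*\{f\})$. By the previous paragraph and~\eqref{eqaffine}, its product is defined on some open subset~$U_1\subset X$. By Lemma~\ref{lemdominant} and~\eqref{eqobstruction}, it remains to prove that it is persistent.

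Let~$S$ be a smooth projective compactification of~$\pi^{-1}(\Gamma\cap\Omega)$ to which the morphisms to~$X$ and to~$C$ extend, and let~$g:S\rightarrow C$ be the second one. The fibres of~$g$ over~$P$ and~$Q$ are those of~$\pi$. Let~$L$ be the pull-back to~$S$ of~$\mathcal{L}\otimes\mathrm{pr}_X^*\varphi(P)^{-1}$. Its first Chern class is~$\sum_i\alpha_i\,g^*\beta_i$, and it is trivial on~$S_P$. On~$S_Q$ it is the restriction of~$\varphi(Q)-\varphi(P)$, which is not torsion. By Proposition~\ref{proppicard}, the triple~$(\alpha,g^*\beta,g^*\{f\})$ is persistent. We conclude by Lemma~\ref{lemresidue} (1) and~\eqref{eqaffine}, applied to the function~$F\circ\pi$ on~$Y=\pi^{-1}\big(\Omega\cap(I\times\C)\cap\{f\neq 0\}\big)$.
\end{proof}

This completes the proof of Theorem~\ref{thmmainintro}.

\begin{rem}
Let~$K$ be the function field of a smooth projective variety~$X$. By Grothendieck's comparison theorem~\cite{grothendieck}, the cdga~$\Omega^\bullet_{K/\C}$ is quasi-isomorphic to the colimit of the algebras of smooth complex forms on the affine open subsets of~$X$. A Massey product that vanishes in this colimit vanishes on some open subset. Hence~$\Omega^\bullet_{K/\C}$ is not formal if~$\dim X\geq 4$, or if~$\dim X=3$ and~$b_1(X)\neq 0$.
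\end{rem}

\section{Local formality of surfaces}

\subsection{Two Lie algebras}

Let~$(X,D)$ be a full pair of dimension~$2$, and~$U=X-D$. Put~$H=H_1(X)$, and let~$H_{D_i}\subset H$ be the image of~$H_1(D_i)$. Let~$\partial:H_2(X)\rightarrow\Lambda^2H$ be dual to the cup-product; we view~$\Lambda^2H$ as the quadratic part of the free Lie algebra on~$H$. Let~$T\subset H_2(X)$ be the orthogonal of~$\NS(X)$.

To a finite-dimensional cdga~$A^\bullet$ with~$A^0=\Q$, one attaches the quotient of the free Lie algebra on~$(A^1)^*$ by the image of~$(A^2)^*$ under the sum of the transposes of the differential and the product. If~$A^\bullet$ is a model for~$U$, the completion of this Lie algebra along its lower central series is the Malcev Lie algebra of~$\pi_1(U)$; see~\cite{papadimasuciu}, and~\cite{morgan,bezrukavnikov} for earlier forms. Applied to~$M^\bullet$, this construction gives the Lie algebra~$\g$ generated by~$H$ and by elements~$\gamma_i$, with relations
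\begin{align}
\partial\sigma&=\textstyle\sum_i(\sigma\cdot D_i)\,\gamma_i&&\textnormal{for }\sigma\in H_2(X),\label{rel1}\\
[x,\gamma_i]&=0&&\textnormal{for }x\in H_{D_i},\label{rel2}\\
[\gamma_i,\gamma_j]&=0&&\textnormal{if }D_i\cap D_j\neq\varnothing.\label{rel3}
\end{align}
Applied to~$H^\bullet(U)$, it gives the holonomy Lie algebra~$\h$. This is generated by~$H$ and by elements~$w_i$, which satisfy~\eqref{rel2} and~\eqref{rel3} in place of the~$\gamma_i$, with the further relations
$$\partial\sigma=0\quad\textnormal{for }\sigma\in T,\qquad\qquad\textstyle\sum_i(\sigma\cdot D_i)\,w_i=0\quad\textnormal{for }\sigma\in H_2(X).$$
Both Lie algebras have abelianization~$H_1(U)$. There is a natural surjection from~$\h$ to the graded Lie algebra~$\mathrm{gr}\,\g$ of the lower central series. The space~$U$ is~$1$-formal if and only if the completions of~$\g$ and~$\h$ are isomorphic as filtered Lie algebras~\cite{sullivan,dps}.

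The subalgebra~$\ft\subset\h$ generated by~$H$ is a retract of~$\h$, via~$w_i\mapsto 0$. It is thus the quotient of the free Lie algebra on~$H$ by the relations~$\partial T$.

\begin{prop}\label{propcriterion}
The surface~$U$ is~$1$-formal if and only if there are elements~$s_i\in[H,H]\subset\ft$ such that the elements~$\gamma_i=w_i+s_i$ satisfy~\eqref{rel1}, \eqref{rel2} and~\eqref{rel3} in~$\h$. If~$U$ is affine, this is also equivalent to the formality of~$U$.
\end{prop}

\begin{proof}
Such elements define a surjective morphism~$\g\rightarrow\h$. Since~$\h$ surjects onto~$\mathrm{gr}\,\g$, the quotients of~$\g$ by the terms of its lower central series have dimensions at most those of the corresponding quotients of~$\h$. The morphism is therefore bijective on all these quotients, and~$U$ is~$1$-formal.

Conversely, let~$\phi$ be an isomorphism from the completion of~$\g$ to that of~$\h$. The composite of~$\h\rightarrow\mathrm{gr}\,\g$ with~$\mathrm{gr}\,\phi$ is a surjective graded endomorphism of~$\h$, hence an automorphism. Composing~$\phi$ with its inverse, we may assume that~$\phi$ induces the identity of~$H_1(U)$. Now give~$H$ weight~$1$, and give the~$\gamma_i$ and~$w_i$ weight~$2$; all the relations are homogeneous. Up to terms of higher weight, we have~$\phi(x)=x$ for~$x\in H$, and~$\phi(\gamma_i)=w_i+s_i$ with~$s_i\in[H,H]$. By homogeneity, these leading terms satisfy the relations of~$\g$.

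The last assertion is~\eqref{eqmacinic}.
\end{proof}

\subsection{Application to local formality}

\begin{thm}\label{thmsurfaces}
Let~$X$ be a smooth projective surface, with Albanese map~$\mathrm{alb}:X\rightarrow A$. Put~$V=H^1(X)$, let~$R$ be the kernel of~$\Lambda^2V\rightarrow H^2(X)$, and let~$N\subset\Lambda^2V/R$ be the preimage of~$\NS(X)$.
\begin{enumerate}
\item If~$\dim\mathrm{alb}(X)\leq 1$, then~$X$ is locally formal.
\item Assume that there is a surjective morphism~$(f_1,f_2):X\rightarrow C_1\times C_2$ to a product of smooth projective curves that induces an isomorphism on~$H^1$. Then~$X$ is locally formal if and only if the Jacobians of~$C_1$ and~$C_2$ have no common isogeny factor.
\item Assume that~$A$ is simple and~$\dim\mathrm{alb}(X)=2$. Then~$X$ is locally formal if and only if~$V\otimes N\rightarrow\Lambda^3V/(V\wedge R)$ is injective.
\end{enumerate}
When the condition in (2) or (3) fails, no sufficiently small open subset of~$X$ is~$1$-formal.
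\end{thm}

\begin{proof}
All hypotheses and conditions are invariant under blow-ups. When we consider a small open subset, we may therefore assume that it is~$X-D$ for a full pair~$(X,D)$.

\emph{Part (1), and sufficiency in part (2).} In case (1), either~$H=0$, or the Albanese image is a smooth curve~$C_1$ and~$f_1:X\rightarrow C_1$ induces an isomorphism on~$H^1$. In all cases we thus have zero, one or two morphisms~$f_k:X\rightarrow C_k$, with~$H=\bigoplus_kH_1(C_k)$. Start with any small affine neighbourhood of a given point, and remove from it a general fibre~$F_k$ of each~$f_k$. We obtain a small affine neighbourhood~$U=X-D$ such that~$D$ contains the smooth curves~$F_k$. Let us prove that~$U$ is formal.

Suppose that there are two curves. The map~$H_2(X)\rightarrow H_2(C_1\times C_2)$ is surjective, and~$\partial$ factors through it. By assumption,~$H_1(C_1)\otimes H_1(C_2)$ has no non-zero Hodge class, so it lies in the image of~$T$. Hence~$H_1(C_1)$ and~$H_1(C_2)$ commute in~$\ft$.

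In all cases, put~$\omega_k=\partial[C_k]\in\Lambda^2H_1(C_k)$. Put~$s_i=\omega_k$ if~$D_i$ is a component of~$F_k$, and~$s_i=0$ for the other components of~$D$. By the K\"unneth formula we have~$\partial\sigma=\sum_k(\sigma\cdot F_k)\,\omega_k$ in~$\ft$, which gives~\eqref{rel1}. If~$D_i\subset F_k$, then~$H_{D_i}$ has zero projection to~$H_1(C_k)$, so it commutes with~$\omega_k$. This gives~\eqref{rel2}.

Suppose that~$D_i\subset F_k$ meets another component~$D_j$. Since~$F_k$ is smooth,~$D_j$ dominates~$C_k$. The Hodge substructure~$H_{D_j}\subset H$ thus surjects onto~$H_1(C_k)$. It then contains~$H_1(C_k)$, because distinct summands of~$H$ have no common factor. Hence~$[s_i,w_j]=0$. As the~$\omega_k$ commute with each other, this gives~\eqref{rel3}. By Proposition~\ref{propcriterion},~$U$ is formal.

\emph{Necessity in part (2).} If the Jacobians have a common factor, there is a non-constant morphism~$\varphi:C_2\rightarrow\Pic^0(C_1)$. After a translation, there are points~$P,Q\in C_2$ such that~$\varphi(P)=0$ and~$\varphi(Q)$ is not torsion. Proposition~\ref{proppicard} applies to the projection~$C_1\times C_2\rightarrow C_2$ and the pull-back~$L$ of the Poincar\'e bundle, and gives a persistent triple with~$k=l=1$. Its product is defined on an open subset, since~$L$ is generically trivial and an affine curve has no cohomology in degree~$2$. By Lemma~\ref{lemdominant} and~\eqref{eqobstruction}, no sufficiently small open subset of~$X$ is~$1$-formal.

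\emph{Part (3).} Let~$U=X-D$ be small. We first show that~$U$ is~$1$-formal if and only if the image of~$\partial$ is central in~$\ft$.

Let~$J$ be the set of indices~$j$ such that~$D_j$ is contracted by~$\mathrm{alb}$. Since~$\mathrm{alb}$ is generically finite onto its image, the matrix~$(D_j\cdot D_{j'})_{j,j'\in J}$ is negative definite. Since~$A$ is simple, we have~$H_{D_i}=H$ for~$i\notin J$. The linear relations of~$\h$ attached to the classes~$[D_j]$,~$j\in J$, express each~$w_j$,~$j\in J$, in terms of the~$w_i$,~$i\notin J$. Hence all the~$w_i$ commute with~$\ft$.

Suppose that the image of~$\partial$ is central in~$\ft$; it is then central in~$\h$. The pair being full, the map~$\sigma\mapsto(\sigma\cdot D_i)_i$ has kernel~$T$. We can therefore find elements~$s_i$ in the image of~$\partial$ such that~$\partial\sigma=\sum_i(\sigma\cdot D_i)s_i$ in~$\ft$ for all~$\sigma$. Being central, they satisfy the conditions of Proposition~\ref{propcriterion}.

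Conversely, let~$s_i$ be as in that proposition. For~$i\notin J$, relation~\eqref{rel2} shows that~$s_i$ is central in~$\ft$. For~$j\in J$ we have~$\partial[D_j]=0$, because~$V$ comes from~$A$. The relations~\eqref{rel1} for these classes express each~$s_j$,~$j\in J$, in terms of the~$s_i$,~$i\notin J$. Thus all the~$s_i$ are central in~$\ft$, and by~\eqref{rel1} so is the image of~$\partial$.

It remains to dualize this condition. It says that~$[H,\partial H_2(X)]=[H,\partial T]$ in the cubic part of the free Lie algebra on~$H$. The dual of this cubic part is the kernel~$\mathcal{K}$ of the exterior product~$V\otimes\Lambda^2V\rightarrow\Lambda^3V$. Let~$\widetilde{N}\subset\Lambda^2V$ be the preimage of~$N$. The orthogonals of~$\partial H_2(X)$ and~$\partial T$ are~$R$ and~$\widetilde{N}$, so the condition reads
$$\mathcal{K}\cap(V\otimes R)=\mathcal{K}\cap(V\otimes\widetilde{N}).$$
This is equivalent to the injectivity of~$V\otimes N\rightarrow\Lambda^3V/(V\wedge R)$. If it holds, all small affine open subsets are formal; if it fails, no small open subset is~$1$-formal.
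\end{proof}

\begin{rem}\label{rempicardone}
The condition in Theorem~\ref{thmsurfaces} (3) holds if~$A$ has Picard number~$1$. Indeed, by semisimplicity,~$N$ is then spanned by the pull-back~$\theta$ of a K\"ahler form on~$A$. Since~$\mathrm{alb}$ is generically an immersion, we have~$\sqrt{-1}\int_Xv\wedge\overline{v}\wedge\theta>0$ for every non-zero holomorphic~$1$-form~$v$. Multiplication by~$\theta$ is thus injective from~$V$ to~$H^3(X)$, and it factors through~$\Lambda^3V/(V\wedge R)$. This parallels Kasuya's theorem~\cite{kasuya} that compact Sasakian manifolds of dimension at least five are~$1$-formal.
\end{rem}

\subsection{Application to surfaces that are not of general type}

\begin{prop}
Every smooth projective surface that is not of general type satisfies the hypothesis of one of the three parts of Theorem~\ref{thmsurfaces}. An abelian surface is locally formal if and only if it has Picard number~$1$ or is isogenous to a product of two non-isogenous elliptic curves.
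\end{prop}

\begin{proof}
We may assume that the Albanese image has dimension~$2$. By the classification of surfaces, either~$X$ is a blow-up of a simple abelian surface, and part (3) applies, or there is an elliptic fibration~$X\rightarrow C_1$. In the latter case the general fibre~$F$ is not contracted by the Albanese map, so that we have an exact sequence of Hodge structures
$$0\rightarrow H^1(C_1)\rightarrow H^1(X)\rightarrow H^1(F)\rightarrow 0.$$
A splitting gives a morphism from~$X$ to an elliptic curve~$C_2$ that is not constant on~$F$, and part (2) applies to~$X\rightarrow C_1\times C_2$.

For a non-simple abelian surface, the second assertion is part (2). For a simple abelian surface we have~$R=0$,~$N=\NS(X)$ and~$\dim V=\dim\Lambda^3V=4$. The map in part (3) can therefore be injective only if the Picard number is~$1$, and in that case it is injective by Remark~\ref{rempicardone}.
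\end{proof}

All abelian surfaces are diffeomorphic. Together with Theorem~\ref{thmmainintro}, this shows that two is the only dimension in which the local formality of a smooth projective variety is not determined by its topology.

\end{document}
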